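\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\title{Solitary waves on capillary and ferrofluid jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that solitary waves exist on an inviscid, irrotational liquid jet whose only restoring force is surface tension, and on a ferrofluid jet inside a coaxial conductor for every strength of the magnetic field. The waves are exact, steady, exponentially localised solutions of the three-dimensional free-boundary problem, and consist of one or two packets of helical ripples. The loss of axial symmetry is essential: the capillary jet has no axisymmetric solitary waves of any speed or amplitude.

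The equations are reduced to a ten-dimensional reversible system with the axial coordinate as time. Its origin is not hyperbolic, because the waves are in resonance with an axisymmetric wave train. Homoclinic solutions are found for a sequence of speeds by a degree argument which requires no exponential asymptotics.
\end{abstract}

\section{Introduction}

Our subject is the irrotational flow of a perfect liquid in the region
\[
S_1=\{r<1+\eta(\theta,z,t)\},
\]
where $(r,\theta,z)$ are cylindrical coordinates. The density, the surface tension and the undisturbed radius are scaled to unity. The liquid may be a ferrofluid of constant susceptibility $\chi$, drawn towards a wire on the axis by the field of an electric current which returns along a coaxial cylinder $\{r=R\}$. The strength of this attraction is measured by the magnetic Bond number $B\geq0$. For $B=0$ the wire and the outer cylinder play no role, and we have the classical \emph{capillary jet} of Rayleigh \cite{Ray}. A \emph{solitary wave} is a nontrivial solution which is steady in a frame moving along the axis with speed $c$ and tends to the undisturbed state as $z-ct\to\pm\infty$.

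For $B>1$ the field suppresses the Rayleigh--Plateau instability. Axisymmetric solitary waves in this regime were predicted by Rannacher \& Engel \cite{RE}, observed by Bourdin, Bacri \& Falcon \cite{BBF}, and computed by Blyth \& P\u{a}r\u{a}u \cite{BP} and Doak \& Vanden-Broeck \cite{DV}. Their existence was proved by Groves \& Nilsson \cite{GN}, and by another method by Groves, Nilsson \& Sch\"utz \cite{GNS}. Both existence theories concern axisymmetric waves which are slower than every linear wave train.

There are no such speeds when $B\leq1$, and the instability has been taken to rule out solitary waves on an ordinary jet (see the introduction to \cite{DV}). The rigorous theory of the capillary jet includes periodic waves (Erhardt, Wahl\'en \& Weber \cite{EWW}) and invariant manifolds (Shao \& Yang \cite{SY}). In two dimensions irrotational solitary waves with surface tension alone do not exist (Ifrim \& Tataru \cite{IT}, Ifrim, Pineau, Tataru \& Taylor \cite{IPTT}), and the recent examples of Hsiao, Liang, To \& Zhang \cite{HLTZ} rely on vorticity.

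We show that neither a stabilising field nor vorticity is needed.

\begin{theorem}\label{main}
Fix $B\geq0$, $\chi\geq0$ and $R>1$. For each sufficiently large integer $m$ there are positive numbers $c_m$, $k_0$, $h$, with
\[
c_m^2/m\to\tfrac32\sqrt3,\qquad k_0/m\to\sqrt2\qquad(m\to\infty),
\]
and a sequence of speeds $c$ increasing to $c_m$ at which equations \eqref{laplace}--\eqref{bernoulli} have a solitary-wave solution. The solution is $2\pi/m$-periodic in $\theta$, and $\eta$, the velocity and the perturbation of the magnetic field decay exponentially as $|z|\to\infty$. Along the sequence
\begin{equation}\label{profile}
\eta(\theta,z)=2h\eps\sech(\eps z)\cos(k_0z+m\theta)+o(\eps)
\end{equation}
uniformly for $z<z_\star$, where $\eps^2$ is asymptotically proportional to $c_m-c$, $z_\star\in(0,\infty]$ and $\eps z_\star\to\infty$. If $z_\star$ is finite, then $\eta(\theta,z)=\eta(\theta_\star-\theta,2z_\star-z)$ for some $\theta_\star$.
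\end{theorem}

\begin{theorem}\label{none}
The capillary jet $(B=0)$ has no axisymmetric solitary waves.
\end{theorem}

To our knowledge Theorem \ref{main} gives the first solitary waves of the irrotational Euler equations with surface tension as the only force. For $B>1$ it gives the first existence proof for ferrofluid solitary waves which are not axisymmetric, and for ones which are faster than long linear waves.

The waves bifurcate at the minimum $c_m$ of the phase speed of linear waves with azimuthal wavenumber $m$. An axisymmetric wave train with wavenumber $k_\star$ travels at the same speed, so that a helical packet is expected to carry a non-decaying tail (see Lombardi \cite{Lom}). In Sections \ref{SD} and \ref{CM} we reduce the problem to a system of ordinary differential equations for the two helicities $k_0z\pm m\theta$ and this tail. At leading order it is a pair of coupled nonlinear Schr\"odinger equations. In the Appendix we show that for large $m$ these are focussing, and that a packet of one helicity is nondegenerate with respect to the other.

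In Section \ref{RS} we follow the unstable manifold of the origin past the first packet. Either it contains a homoclinic orbit with one packet, or a tail is emitted. In the latter case conservation of flow force compels the orbit to leave the origin again. The phase of the tail at the point of closest approach is unbounded as $\eps\to0$, and a degree argument yields parameter values at which the orbit is symmetric about this point. A second packet then absorbs the tail of the first.

Cancellation of tails is a known mechanism. Mielke, Holmes \& O'Reilly \cite{MHO} used it to unfold a given homoclinic orbit to a saddle-centre in four dimensions, and Calvo \& Akylas \cite{CA} studied it asymptotically for model equations. Rigorous results in singular limits rest on exponentially small splitting formulae (see Gelfreich \& Lerman \cite{GL} and Baldom\'a, Guardia \& Pelinovsky \cite{BGP}). Here no homoclinic orbit is known in advance and no such formula is used. Spatial dynamics with a periodic transverse variable goes back, for water waves, to Groves \& Mielke \cite{GM}.

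We do not decide whether $z_\star$ is finite, and we make no claim about stability. When $B\chi>0$ our hypotheses are more restrictive than those in \cite{GN}: the magnetisation law is linear, and the outer cylinder (whose radius is arbitrary) is needed for the reduction.

\section{The ferrohydrodynamic problem}

Replace $z-ct$ by $z$ and write
\[
\rho=1+\eta,\qquad S_2=\{\rho<r<R\},\qquad {\bf N}=\rho\,{\bf e}_r-\rho_\theta{\bf e}_\theta-\rho\rho_z{\bf e}_z.
\]
The velocity is $\nabla\phi$ and the dimensionless magnetic field in $S_j$ is ${\bf H}_j=\nabla\theta+\chi\nabla\psi_j$. We denote by $\psi$ the function equal to $\psi_j$ in $S_j$, and by $\mu$ the relative permeability, which is $1+\chi$ in $S_1$ and $1$ in $S_2$. The equations (see Rosensweig \cite[\S\S5.1--5.2]{Ros} and \cite[\S2]{GN}) are
\begin{equation}\label{laplace}
\Delta\phi=\Delta\psi_1=0\ \text{ in }S_1,\qquad\Delta\psi_2=0\ \text{ in }S_2,\qquad\psi_{2r}|_{r=R}=0,
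\end{equation}
with
\begin{gather}
{\bf N}\cdot\nabla\phi=-c\rho\rho_z,\label{kinematic}\\
\psi_1=\psi_2,\qquad{\bf N}\cdot\big((1+\chi)\nabla\psi_1-\nabla\psi_2\big)=\rho_\theta/\rho,\label{magnetic}\\
\kappa-1-c\phi_z+\tfrac12|\nabla\phi|^2-\tfrac12B({\bf H}_1\cdot{\bf H}_2-1)=0\label{bernoulli}
\end{gather}
at $r=\rho$. Here $\kappa$ is the sum of the principal curvatures, equal to $1$ for the undisturbed jet. The potentials are regular on the axis. The quantity ${\bf H}_1\cdot{\bf H}_2=|{\bf H}_1|^2+\chi({\bf H}_1\cdot{\bf N}/|{\bf N}|)^2$ includes the magnetic normal traction. In physical terms $B=\mu_0\chi J^2/(4\pi^2\sigma_0R_0)$, where $J$ is the current, $\sigma_0$ the surface tension and $R_0$ the radius of the jet.

A solitary wave is a nontrivial classical solution with $\rho>0$ for which $\eta$, its first derivatives, $\nabla\phi$ and $\nabla\psi$ tend to zero uniformly as $|z|\to\infty$. If $B\chi=0$, then $\psi$ does not enter \eqref{bernoulli}. In that case $\psi$ and every statement concerning it are to be omitted.

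The equations are invariant under the rotations ${\sf R}_\alpha:\theta\mapsto\theta+\alpha/m$, under $(\theta,\psi)\mapsto(-\theta,-\psi)$ and under $(z,\phi)\mapsto(-z,-\phi)$. We call the composition ${\sf S}$ of the last two maps the \emph{reverser}. Finally, the equations follow from the formal variational principle
\begin{multline}\label{action}
\delta\int\bigg\{\frac12\int_{D_1}|\nabla\phi|^2-\frac{B\chi}2\int_D\mu|\nabla\psi|^2\\
+\int_0^{2\pi}\Big(|{\bf N}|+{\mathcal V}(\rho)+\Big[c\rho\rho_z\phi+B\chi\frac{\rho_\theta}{\rho}\psi\Big]_{r=\rho}\Big)\dd\theta\bigg\}\dd z=0,
\end{multline}
in which $\psi$ is continuous, $D_1$ and $D$ are the cross-sections of $S_1$ and $\{r<R\}$, and
\[
{\mathcal V}(\rho)=-\tfrac12(\rho^2+1)+\tfrac14B(\rho^2-1-2\log\rho).
\]

\section{Spatial dynamics}\label{SD}

\subsection{Conserved quantities}

By the divergence theorem the fluxes
\[
Q_1=\pi c+\int_{D_1}(\phi_z-c),\qquad Q_2=\int_D\mu\psi_z
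\]
are independent of $z$. So is the Hamiltonian, or \emph{flow force}, associated with \eqref{action}, namely
\begin{multline}\label{flowforce}
\HH=\frac12\int_{D_1}(\phi_z^2-|\nabla_\perp\phi|^2)-\frac{B\chi}2\int_D\mu(\psi_z^2-|\nabla_\perp\psi|^2)\\
-\int_0^{2\pi}\Big(\frac{\rho^2+\rho_\theta^2}{|{\bf N}|}+{\mathcal V}(\rho)+B\chi\frac{\rho_\theta}\rho\psi|_{r=\rho}\Big)\dd\theta,
\end{multline}
where $\nabla_\perp$ is the gradient in the cross-section. All three are unchanged when constants are added to the potentials, and $\HH$ vanishes to second order at the undisturbed state.

The following argument uses a flow-force function, a device employed for water waves by Kozlov, Lokharu \& Wheeler \cite{KLW}.

\medskip\noindent{\bf Proof of Theorem \ref{none}.}
Extend $\phi$ evenly in $r$ to the planar domain $\{|r|<\rho(z)\}$ and set
\[
\Xi(r,z)=\int_0^r(\phi_z^2-\phi_r^2)(s,z)\,s\dd s.
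\]
Laplace's equation gives $\Xi_z=-2r\phi_r\phi_z$, and hence $\Xi_{rr}+\Xi_{zz}=|\nabla\phi|^2\geq0$. Since $\HH=0$, the boundary values of $\Xi$ are
\[
2\rho(1+\rho_z^2)^{-1/2}-\rho^2-1\leq-\eta^2,
\]
and $\Xi\to0$ at infinity. Thus $\Xi\leq0$. But $\Xi$ vanishes on the interior line $\{r=0\}$, so it vanishes identically by the strong maximum principle. It follows that $\nabla\phi=0$ and $\eta=0$.\qed

\subsection{The dispersion relation}

For $(k,n)\in\R\times{\mathbb Z}$ let $p^{\rm i}$ and $p^{\rm e}$ be the solutions of
\[
p''+r^{-1}p'=(k^2+n^2r^{-2})p,\qquad p(1)=1,
\]
which are respectively regular at $r=0$ and satisfy $p'(R)=0$. Put
\[
\lambda_n(k)=(p^{\rm i})'(1)=kI_n'(k)/I_n(k),\qquad\lambda_n^{\rm e}(k)=-(p^{\rm e})'(1).
\]
Both are positive for $(k,n)\neq(0,0)$. For solutions of the linearised equations proportional to $\e^{\i(kz+n\theta)}$, the values at $r=1$ satisfy
\[
\lambda_n\phi=-\i ck\eta,\qquad\big((1+\chi)\lambda_n+\lambda_n^{\rm e}\big)\psi=\i n\eta,\qquad g_n(k)\eta=0,
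\]
where
\[
g_n(k)=k^2+n^2-1+B+\frac{B\chi n^2}{(1+\chi)\lambda_n+\lambda_n^{\rm e}}-\frac{c^2k^2}{\lambda_n}.
\]

The maximum principle shows that $0\leq p^{\rm i}\leq1$ on $[0,1]$ and $0\leq p^{\rm e}\leq1$ on $[1,R]$. As $K=(k^2+n^2)^{1/2}\to\infty$, any limit of $p(1+y/K)$ therefore solves $p_{yy}=p$ and is bounded on a half-line. Hence
\begin{equation}\label{radial}
p^{\rm i}(1+y/K)\to\e^y,\qquad p^{\rm e}(1+y/K)\to\e^{-y}\qquad\text{in }C^\infty_{\rm loc}(\R),
\end{equation}
and in particular $\lambda_n/K\to1$ and $\lambda_n^{\rm e}/K\to1$. By the energy identity $\lambda_n$ and $\lambda_n^{\rm e}$ are analytic with positive real part for $\re k^2>0$. Montel's theorem now gives
\begin{equation}\label{montel}
m^{-1}\lambda_m(m\xi),\ m^{-1}\lambda_m^{\rm e}(m\xi)\to(\xi^2+1)^{1/2}\qquad(m\to\infty)
\end{equation}
locally uniformly in $\{|\arg\xi|<\pi/4\}$.

\begin{lemma}\label{dispersion}
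For each sufficiently large $m$ there are $c_m,k_0,k_\star>0$ with the following properties at $c=c_m$.
\begin{itemize}
\item[(i)] The functions $g_{jm}$, $|j|\geq2$, are positive. The only real zeros of $g_{\pm m}$ are $\pm k_0$, where $g_m'=0$ and $g_m''>0$.
\item[(ii)] We have $g_0(0)=B-1-2c_m^2<0$, and the only real zeros of $g_0$ are simple zeros at $\pm k_\star$.
\item[(iii)] As $m\to\infty$, both $c_m^2/m$ and $k_\star/m$ tend to $\frac32\sqrt3$, and $k_0/m\to\sqrt2$. In particular $pk_0+qk_\star\neq0$ for integers with $0<|p|+|q|\leq4$.
\end{itemize}
\end{lemma}
\noindent{\bf Proof.}
For $k\neq0$ write $g_n=k^2\lambda_n^{-1}(C_n(k)-c^2)$. By \eqref{radial},
\[
m^{-1}C_{jm}(m\xi)=(\xi^2+j^2)^{3/2}\xi^{-2}(1+o(1))
\]
uniformly in $\xi>0$ and $j\geq1$. The limiting function tends to infinity at both ends of $(0,\infty)$. It has a unique minimum $\frac32\sqrt3\,j$, at $\xi=\sqrt2\,j$, which is nondegenerate. For $j=1$ the convergence holds in $C^2$ near $\sqrt2$, by \eqref{montel}. Taking $c_m^2=\min C_m$ proves (i).

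Next,
\[
\frac{k^2}{\lambda_0(k)}=2+\sum_{l\geq1}\frac{2k^2}{k^2+j_{1,l}^2},
\]
where $j_{1,l}$ are the positive zeros of $J_1$. Thus $g_0$ is a convex function of $k^2$ which is negative at $0$ and tends to infinity, and (ii) follows. Finally $k_\star\to\infty$, so that $k_\star/c_m^2\to1$, and the limit of $k_\star/k_0$ is irrational.\qed

\subsection{The linearised problem}

Fix such an $m$. We flatten the interface with the map $r\mapsto r+\varsigma(r)\eta(\theta,z)$, where $\varsigma\in C_0^\infty(0,R)$ equals $1$ near $r=1$. Let $\Sigma_1=\{r<1\}$, $\Sigma_2=\{1<r<R\}$ and $\Gamma=\{r=1\}$. Let $\XX$ be the space of
\[
U=(\eta,\phi,\psi_1,\psi_2)\in H^{11/2}(\Gamma)\times H^5(\Sigma_1)^2\times H^5(\Sigma_2)
\]
with $\psi_1=\psi_2$ on $\Gamma$ and $\psi_{2r}|_{r=R}=0$, and let $\YY=H^3(\Sigma_1)^2\times H^3(\Sigma_2)\times H^{7/2}(\Gamma)^3$. All functions are $2\pi/m$-periodic in $\theta$. The problem becomes
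\begin{equation}\label{abstract}
LU=\NN(U,c),
\end{equation}
where
\begin{multline*}
LU=\big(\Delta\phi,\ \Delta\psi_1,\ \Delta\psi_2,\ \phi_r+c_m\eta_z,\ (1+\chi)\psi_{1r}-\psi_{2r}-\eta_\theta,\\
-\eta_{\theta\theta}-\eta_{zz}+(B-1)\eta-c_m\phi_z-B\chi\psi_\theta\big).
\end{multline*}
The map $\NN$ is local in $z$ and involves the potentials only through their derivatives. Since the components of $\YY$ are Banach algebras, $\NN$ is analytic near $(0,c_m)$, also on bounded $z$-intervals. It satisfies $\NN(0,c)=0$ and $\mathrm d_1\NN[0,c_m]=0$.

\begin{lemma}\label{linear}
There exists $\nu_0>0$ with the following properties.
\begin{itemize}
\item[(i)] For $f\in\YY$ supported in $\{|z|\leq1\}$ the equation $LU=f$ has solutions $G_\pm f$, linear in $f$, with $\|\e^{\mp\nu z}G_\pm f\|_\XX\leq C_\nu\|f\|_\YY$ for every $\nu\in(0,\nu_0]$.
\item[(ii)] The solutions of $LU=0$ whose local norms are $O(\e^{\nu|z|})$ for some $\nu<\nu_0$ form, modulo constant potentials, a space $E=E_0\oplus E_1$. Here $E_0$ is spanned by $(\eta,\phi,\psi)=(c_m,(B-1)z,0)$ and $(0,0,z)$, and $E_1$ consists of the solutions with
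\begin{equation}\label{kernel}
\eta=2\re\big((a_1+b_1z)\e^{\i(k_0z+m\theta)}+(a_2+b_2z)\e^{\i(k_0z-m\theta)}+w\e^{\i k_\star z}\big),
\end{equation}
where $a_j,b_j,w\in\C$.
\end{itemize}
\end{lemma}
\noindent{\bf Proof.}
Define $L_0$ by replacing $\Delta$ with $\Delta-1$ in $L$, deleting $\eta$ from the fourth and fifth components and replacing $B-1$ with $1$. It is an isomorphism $\XX\to\YY$: one solves coercive Neumann and transmission problems for $\phi$ and $\psi$, and then the last equation for $\eta$. For $|\nu|\leq1$ the operator $\e^{-\nu z}L\e^{\nu z}-L_0$ is of lower order. Its norm is therefore $O(M^{-1})$ on functions with Fourier support in $\{k^2+n^2\geq M^2\}$, and $\e^{-\nu z}L\e^{\nu z}$ is invertible on these functions when $M$ is large.

There remain finitely many $n$ and a compact set of $k$. For each $n$ the transformed problem is an analytic family of Fredholm operators of index zero. Near the real axis it is equivalent to a $3\times3$ system for the values of $(\eta,\phi,\psi)$ on $\Gamma$, with determinant
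\begin{equation}\label{det}
\lambda_n\big((1+\chi)\lambda_n+\lambda_n^{\rm e}\big)g_n.
\end{equation}
The real zeros of \eqref{det} are those in Lemma \ref{dispersion} and a zero of order four at $(k,n)=(0,0)$. Choose $\nu_0$ so that there are no other zeros with $|\im k|\leq\nu_0$. Then $\e^{-\nu z}L\e^{\nu z}$ is an isomorphism for $0<|\nu|\leq\nu_0$. By Cauchy's theorem the resulting solution of $LU=f$ depends only on the sign of $\nu$, and this proves (i).

Let $U$ be as in (ii), let $\varkappa(z)$ be a smooth function equal to $0$ for $z\leq-\frac12$ and $1$ for $z\geq\frac12$, and put $f=L(\varkappa U)$. Then $\varkappa U=G_+f$ and $(1-\varkappa)U=-G_-f$. Hence $U=(G_+-G_-)f$ is a sum of residues, that is, an exponential polynomial in $z$. The number of independent solutions belonging to each zero of \eqref{det} is its order, and those listed (with the two constants) exhaust this number.\qed

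\section{Centre-manifold reduction}\label{CM}

We construct the centre manifold in a space of pieces of solutions, in the spirit of Faye \& Scheel \cite{FS}. Nonlinear boundary conditions then need no special treatment.

Let $\XX_0$ be the space of restrictions to $\{|z|<1\}$ of elements of $\XX$, taken modulo constant potentials, with a Hilbert norm which is invariant under the symmetries. Let $\YY_0$ consist of the elements of $\YY$ supported in $\{|z|\leq1\}$. For $U$ locally in $\XX$, denote by $U_{[z]}\in\XX_0$ the restriction of $U(z+\cdot)$.

Fix an even function $\varpi\geq0$ in $C_0^\infty(-1,1)$ with unit integral. We regard $E$ as a subspace of $\XX_0$ and let $\ell:\XX_0\to E$ be the orthogonal projection for the form $\int\varpi(z)(\eta^2+|\nabla\phi|^2+|\nabla\psi|^2)$, which is definite on $E$. The map $\ell'U=\ell(U_z)$ is also bounded on $\XX_0$, and $\partial_z\ell U_{[z]}=\ell'U_{[z]}$.

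\begin{theorem}\label{centre}
There exist $\varrho>0$, a neighbourhood $\Lambda$ of $c_m$ and a map $\Psi\in C^6(E\times\Lambda,\XX_0)$ which commutes with the symmetries and satisfies $\Psi(0,c)=0$, $\mathrm d_1\Psi[0,c_m]=I$, such that the reduced equation
\begin{equation}\label{reduced}
x_z=\ell'\Psi(x,c),\qquad x\in E,
\end{equation}
has the following properties.
\begin{itemize}
\item[(i)] Each solution $x$ generates a function $U$ with $U_{[z]}=\Psi(x(z),c)$, which solves \eqref{abstract} wherever $x(z)$ is sufficiently small.
\item[(ii)] Suppose that $\sup_z\|U_{[z]}\|\leq\varrho$ and $LU=\NN(U,c)+f$, where the local norms of $f$ are bounded by $\delta$. Then $x(z)=\ell U_{[z]}$ satisfies $\|U_{[z]}-\Psi(x(z),c)\|\leq C\delta$, and it solves \eqref{reduced} with an error $O(\delta)$.
\item[(iii)] The linearisation of \eqref{reduced} at $0$ describes exactly those solutions of the linearised problem with speed $c$ which grow at a sufficiently small exponential rate.
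\end{itemize}
\end{theorem}
\noindent{\bf Proof.}
Let $C_\nu$ denote spaces of continuous functions on $\R$ with norm $\sup_z\e^{-\nu|z|}\|\cdot\|$. For $F\in C_\nu(\R,\YY_0)$ with $0<\nu<\nu_0$, set
\[
U=\int_0^\infty(G_+F(s))(\cdot-s)\dd s+\int_{-\infty}^0(G_-F(s))(\cdot-s)\dd s.
\]
Then $LU=\int_\R F(s)(\cdot-s)\dd s$. By Lemma \ref{linear}(i) the first integrand has norm near $z$ at most $C\e^{\nu s}\min(\e^{\nu(z-s)/2},\e^{\nu_0(z-s)})\|F\|$, and similarly for the second. Hence $z\mapsto U_{[z]}$ belongs to $C_\nu(\R,\XX_0)$. Subtract an element of $E$ so that $\ell U_{[0]}=0$; by Lemma \ref{linear}(ii) this determines $U$ uniquely. We obtain an operator ${\mathcal K}:C_\nu(\R,\YY_0)\to C_\nu(\R,\XX_0)$ which commutes with the symmetries and is bounded locally uniformly in $\nu\in(0,\nu_0)$.

Let $\varkappa_0$ be a smooth function equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and define $\tilde\NN:\XX_0\times\Lambda\to\YY_0$ by
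\[
\tilde\NN(U,c)=\varkappa_0(\|U\|^2/\varrho^2)\,\varpi\,\NN(U,c).
\]
This map has bounded derivatives of all orders, and its Lipschitz constant in $U$ is $O(\varrho+|c-c_m|)$. The modified equation
\begin{equation}\label{modified}
LU=\int_\R\tilde\NN(U_{[s]},c)(\cdot-s)\dd s
\end{equation}
is translation invariant. It coincides with \eqref{abstract} near $z$ if $\|U_{[s]}\|\leq\varrho$ for $|s-z|\leq2$. Its solutions in $C_\nu$ with $\ell U_{[0]}=x$ are the solutions ${\bf U}(z)=U_{[z]}$ of
\begin{equation}\label{fixed}
{\bf U}=x_{[\cdot]}+{\mathcal K}\tilde\NN({\bf U}(\cdot),c).
\end{equation}

For small $\varrho$ and $\Lambda$ the right-hand side is a contraction in $C_\nu$ for all $\nu\in[\nu_0/16,\nu_0/2]$. Equation \eqref{fixed} is the usual fixed-point equation of centre-manifold theory: a linear operator bounded on a scale of spaces $C_\nu$ is composed with the substitution operator of a map with bounded derivatives. Its solution is therefore a $C^6$ function of $(x,c)$ with values in $C_{\nu_0/2}$ (Vanderbauwhede \& van Gils \cite{VG}, Vanderbauwhede \& Iooss \cite{VI}). Put $\Psi(x,c)={\bf U}(0)$.

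Uniqueness gives the symmetries of $\Psi$. Applied to translates of $U$, it also gives $U_{[z]}=\Psi(\ell U_{[z]},c)$. Thus $\ell U_{[z]}$ is the solution of \eqref{reduced} with initial value $x$, which proves (i). In (ii), each translate of $U$ solves \eqref{fixed} with an error of norm $O(\delta)$, so it lies within $O(\delta)$ of the fixed point. Part (iii) follows from the same uniqueness argument for the linearisation of \eqref{fixed}.\qed

\medskip
By part (i), the values of $Q_1$, $Q_2$ and $\HH$ on the section $\{z=0\}$ of $\Psi(x,c)$ are first integrals of \eqref{reduced} near the origin. At $c=c_m$ the linear part of $(Q_1,Q_2)$ is independent of $z$ for each element of $E$, so it vanishes on $E_1$. On the two basis vectors of $E_0$ it equals $(\pi g_0(0),0)$ and $(0,\pi(\chi+R^2))$. The set $\{Q_1=Q_2=0\}$ is therefore an invariant graph over $E_1$, tangent to $E_1$ when $c=c_m$.

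We restrict to this graph and use the coordinates $x=(a_1,b_1,a_2,b_2,w)$ from \eqref{kernel}. The symmetries act by
\[
{\sf R}_\alpha x=(\e^{\i\alpha}a_1,\e^{\i\alpha}b_1,\e^{-\i\alpha}a_2,\e^{-\i\alpha}b_2,w),\qquad
{\sf S}x=(\bar a_1,-\bar b_1,\bar a_2,-\bar b_2,\bar w),
\]
and the reflection in $\theta$ exchanges the indices $1$ and $2$. We write $a=(a_1,a_2)$ and $b=(b_1,b_2)$.

\begin{lemma}\label{normal}
After a near-identity change of variables which commutes with the symmetries, the reduced system takes the form
\begin{align}
a_{1z}&=\i\omega a_1+b_1+O(|x|^3),\label{nf1}\\
b_{1z}&=\i\omega b_1+\gamma a_1-(d_1|a_1|^2+d_2|a_2|^2+d_3|w|^2)a_1+O(|b||x|^2+|\gamma||x|^3+|x|^4),\label{nf2}\\
w_z&=\i\omega_\star w+O(|x|^3),\label{nf3}
\end{align}
together with the equations obtained by exchanging $(a_1,b_1)$ and $(a_2,b_2)$. The remainder estimates may be differentiated once in $x$. The $d_j$ are real constants, and $\omega$, $\omega_\star$, $\gamma$ are real $C^2$ functions of $c$ with
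\[
\omega(c_m)=k_0,\qquad\omega_\star(c_m)=k_\star,\qquad\gamma(c_m)=0,\qquad\gamma'(c_m)<0.
\]
Furthermore, for small $x$ and $c-c_m$,
\begin{equation}\label{energy}
\HH=0\quad\Longrightarrow\quad|w|\leq C|(a,b)|.
\end{equation}
\end{lemma}
\noindent{\bf Proof.}
Spectral projections and rotational symmetry split the linear part into blocks for $(a_1,b_1)$, $(a_2,b_2)$ and $w$. Reversibility makes the last block purely imaginary. It makes the diagonal entries of the other two imaginary and their off-diagonal entries real. Let $\i\omega$ be half the trace, and take the linear part of $a_{jz}-\i\omega a_j$ as the new $b_j$. This gives the stated linear terms. By Theorem \ref{centre}(iii) the numbers $\omega\pm\i\sqrt\gamma$ are the zeros of $g_m$ near $k_0$. Hence $\gamma'(c_m)=2\partial_cg_m/\partial_k^2g_m<0$.

The standard normal-form transformation (Haragus \& Iooss \cite[Chapter 3]{HI}) removes all quadratic and cubic monomials whose frequency at $c=c_m$ differs from that of the equation in which they occur, and it preserves the symmetries. By Lemma \ref{dispersion}(iii) no quadratic terms remain. A remaining cubic monomial in the equation for $b_1$ has frequency $k_0$ and transforms like $a_1$ under rotations. If it does not contain $b$, it is one of the three displayed. Reversibility shows that their coefficients are real.

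At $c=c_m$ the quadratic part of $\HH$ on the plane $\{a=b=0\}$ is invariant under the linear flow, so it is a multiple of $|w|^2$. For real $w$ we have $\eta_z=\phi_r=0$ at $z=0$, and the vanishing of the linear part of $Q_1$ gives $\int_{r<1}\phi_z=2\pi c_m\eta$. By \eqref{flowforce} and the Cauchy--Schwarz inequality the quadratic part equals
\[
\frac12\int_{r<1}\phi_z^2-\pi(B-1)\eta^2\ \geq\ -\pi g_0(0)\eta^2.
\]
The multiple is thus positive. It follows that $\HH\geq C^{-1}|w|^2-C|(a,b)|^2$ near $(x,c)=(0,c_m)$, which gives \eqref{energy}.\qed

\medskip
The next result is proved in the Appendix.

\begin{lemma}\label{coefficients}
The coefficient $d_1$ is positive for all sufficiently large $m$, and
\[
\lim_{m\to\infty}d_2/d_1=\sigma_\infty:=\tfrac4{45}(16\sqrt6-19)=1.79\ldots.
\]
\end{lemma}

\section{The reduced system}\label{RS}

\subsection{Scaling}

Fix $m$ so large that $d_1>0$ and $\sigma=d_2/d_1\in(1,3)$. For $c<c_m$ write $\gamma=\eps^2$ with $\eps>0$, put $h=(2/d_1)^{1/2}$, and introduce
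\[
t=\eps z,\qquad a_j=h\eps\e^{\i\omega z}A_j(t),\qquad b_j=h\eps^2\e^{\i\omega z}P_j(t),\qquad w=h\eps\e^{\i\omega_\star z}W(t).
\]
Then $X=(A_1,P_1,A_2,P_2,W)$ satisfies
\begin{equation}\label{scaled}
\dot X=F_0(X)+\eps F_1(t,X,\eps),
\end{equation}
where $F_0$ is the vector field of the system $\dot A_j=P_j$, $\dot W=0$,
\begin{align*}
\dot P_1&=A_1-2(|A_1|^2+\sigma|A_2|^2+\sigma_\star|W|^2)A_1,\\
\dot P_2&=A_2-2(|A_2|^2+\sigma|A_1|^2+\sigma_\star|W|^2)A_2
\end{align*}
and $\sigma_\star=d_3/d_1$. The remainder is continuous for $\eps>0$. On bounded sets of $X$ it satisfies $|F_1|\leq C|X|^3$ and $|\partial_XF_1|\leq C|X|^2$, uniformly in $t$ and small $\eps$. If $X(t)$ solves \eqref{scaled}, so does ${\sf S}X(-t)$.

The limiting system has the homoclinic solution $X_0$ with $A_1=\sech t$ and $A_2=W=0$. Its linearisation $\dot X=M(t)X$ about $X_0$ decouples into an equation for $A_1$, the equation $\dot W=0$, and
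\begin{equation}\label{PT}
\ddot A_2=(1-2\sigma\sech^2t)A_2.
\end{equation}
Since $M(t)$ converges exponentially to a diagonalisable matrix with eigenvalues $0$, $\pm1$, the propagator satisfies $|\Phi(t,t')|\leq C\e^{|t-t'|}$.

Equation \eqref{PT} has the decaying solution $\sech t$, with no zeros, for $\sigma=1$. It has the decaying solution $\sech t\tanh t$, with one zero, for $\sigma=3$. By Sturm's comparison theorem it has no nontrivial bounded solution for $1<\sigma<3$. This has two consequences. First, the real solution $v_-$ which decays at $-\infty$ is neither even nor odd, so that $v_-(0)\dot v_-(0)\neq0$. Second, the even and odd solutions with $v_{\rm e}(0)=\dot v_{\rm o}(0)=1$ satisfy
\begin{equation}\label{growth}
\tfrac12\e^{-t}(v_{\rm e}+\dot v_{\rm e})\to l_{\rm e}\neq0,\qquad\tfrac12\e^{-t}(v_{\rm o}+\dot v_{\rm o})\to l_{\rm o}\neq0\qquad(t\to\infty).
\end{equation}

\subsection{The unstable manifold}

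We consider parameters $(\beta,\eps)$ in
\[
{\mathcal P}=\{\beta\in\C:|\beta|\leq\eps_0\}\times(0,\eps_0].
\]
Constants $C$ are independent of $\eps_0$, and $o(1)$ denotes quantities which tend to zero as $\eps_0\to0$, uniformly on ${\mathcal P}$.

\begin{lemma}\label{unstable}
For small $\eps_0$ equation \eqref{scaled} has a solution $X$ on $(-\infty,0]$, depending continuously on $(\beta,\eps)\in{\mathcal P}$, such that
\begin{equation}\label{bc}
\im A_1(0)=\re P_1(0)=0,\qquad\re P_2(0)+\i\im A_2(0)=\beta
\end{equation}
and
\[
|X(t)-X_0(t)|\leq C\eps_0\e^t,\qquad|W(t)|\leq C\eps\e^{3t}.
\]
\end{lemma}
\noindent{\bf Proof.}
The solutions of $\dot X=MX$ which are $O(\e^t)$ as $t\to-\infty$ are given by
\[
A_1=r_1\sech t\tanh t+\i r_2\sech t,\qquad A_2=r_3v_-,\qquad W=0,
\]
with $r_1,r_2\in\R$ and $r_3\in\C$. The four real functionals in \eqref{bc} map this space isomorphically onto $\R^4$. For $f=O(\e^{2t})$ a particular solution of $\dot X=MX+f$ is $\int_{-\infty}^t\Phi(t,t')f(t')\dd t'=O(\e^{2t})$. The linear problem with prescribed values of the four functionals therefore has a bounded solution operator, from the norm $\sup\e^{-2t}|f|$ to the norm $\|X\|=\sup\e^{-t}|X|$.

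The nonlinear terms in the equation for $\xi=X-X_0$ are bounded by $C(\|\xi\|^2+\eps)\e^{3t}$ and have Lipschitz constant $C(\|\xi\|+\eps)$. Because $3>2$, they depend continuously on $\eps>0$ in the norm used for $f$. The contraction principle gives $X$. The estimate for $W$ follows from $|\dot W|\leq C\eps|X|^3$.\qed

\medskip
The solution $X$ lies on $\{\HH=0\}$. We continue it to $t>0$ and use the coordinates
\[
u_j=\tfrac12(A_j+P_j),\qquad s_j=\tfrac12(A_j-P_j),\qquad u,s\in\C^2,
\]
in which $\dot u=u+O(|X|^3)$ and $\dot s=-s+O(|X|^3)$. For $X_0$ we have $\e^ts\to(2,0)$ and $u=O(\e^{-3t})$ as $t\to\infty$. Fix a large number $t_0$, and let $T\in(t_0,\infty]$ be the first time after $t_0$ at which $|u|=|s|$. Put
\[
\delta=\im W(0),\qquad d=|\beta|+|\delta|\leq C\eps_0,\qquad{\mathcal L}\beta=2l_{\rm o}\re\beta+2\i l_{\rm e}\im\beta.
\]
The real-linear map ${\mathcal L}$ is invertible.

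\begin{lemma}\label{passage}
We have $T^{-1}=o(1)$, and
\[
|X(t)|\leq C\e^{-t},\qquad|X(t)-X_0(t)|=o(1)
\]
uniformly for $0\leq t<T$. Where $T$ is finite it depends continuously on $(\beta,\eps)$, $d$ is positive, and
\begin{equation}\label{atT}
\e^Ts(T)=(2,0)+o(1),\qquad\e^{-T}u(T)=(0,{\mathcal L}\beta)+o(1)d,\qquad W(T)=2\i\delta+o(1)d.
\end{equation}
\end{lemma}
\noindent{\bf Proof.}
On compact intervals $X\to X_0$ uniformly as $\eps_0\to0$, so that $T\to\infty$. On $[t_0,T)$ we have $|u|\leq|s|$, and hence $|X|\leq C|s|$ by \eqref{energy}. As long as $\e^t|s|\leq3$ it follows that $|\partial_t(\e^ts)|\leq C\e^{-2t}$. For large $t_0$ the bound $\e^t|s|\leq3$ therefore persists, and $|X|\leq C\e^{-t}$ on $[0,T)$.

If $T$ is finite, then $|\e^Ts(T)-\e^{t_1}s(t_1)|\leq C\e^{-2t_1}$ for each fixed $t_1>t_0$, which gives the first formula in \eqref{atT}. At $t=T$,
\[
\partial_t(|u|^2-|s|^2)=4|s|^2+O(|s|^4)>0,
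\]
so that $T$ is continuous.

We now compare $X$ with the solution $\tilde X(t)={\sf S}X(-t)$, $t\geq0$. By Lemma \ref{unstable},
\[
|\tilde X-X_0|\leq C\eps_0\e^{-t},\qquad|\tilde W|\leq C\eps\e^{-3t}.
\]
Integrating $\partial_t(\e^{-t}\tilde u)=O(\e^{-4t})$ from infinity gives $|\tilde u|\leq C\e^{-3t}$. The difference $Y=X-\tilde X$ satisfies
\[
\dot Y=(M+M_1)Y,\qquad Y(0)=(0,\,0,\,2\i\im\beta,\,2\re\beta,\,2\i\delta),
\]
where $|M_1|\leq C\e^{-t}(|Y|+\eps_0\e^{-t})$ on $[0,T)$.

Since $|Y|\leq C\e^{-t}$, the matrix $M_1$ is uniformly integrable, and Gronwall's inequality gives $|Y|\leq Cd\,\e^t$. The two bounds together yield $|Y|\leq Cd^{1/2}$. This proves that $X-X_0=o(1)$, and also that $\int_0^T|M_1|\dd t=o(1)$. Duhamel's formula now shows that
\[
|Y(t)-\Phi(t,0)Y(0)|\leq o(1)d\,\e^t.
\]
For finite $T$ it follows from \eqref{growth} that
\[
\e^{-T}u(T)=(0,{\mathcal L}\beta)+o(1)d+O(\e^{-4T}).
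\]
The left-hand side has modulus $\e^{-T}|s(T)|=(2+o(1))\e^{-2T}$. Hence $\e^{-2T}\leq Cd$, so that $d>0$ and the second formula in \eqref{atT} holds.

Finally, the last component of $\dot Y$ is bounded by $C\eps\e^{-2t}|Y|\leq C\eps d\,\e^{-t}$. Therefore $W(T)=2\i\delta+O(\eps d)+O(\eps\e^{-3T})$, which is the third formula.\qed

\medskip
The point of \eqref{atT} is that the errors in $u$ and $W$ are small \emph{relative to} $d$, however small $d$ may be.

\subsection{Homoclinic solutions}

\begin{theorem}\label{homoclinic}
For each sufficiently small $\eps_0$ there exists $(\beta,\eps)\in{\mathcal P}$ for which one of the following holds.
\begin{itemize}
\item[(i)] $T=\infty$.
\item[(ii)] $T$ is finite, and the unscaled solution $x$ at $z_\star=T/\eps$ is fixed by ${\sf R}_\alpha{\sf S}$ for some $\alpha$.
\end{itemize}
In either case $x$ is homoclinic to the origin and decays exponentially.
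\end{theorem}
\noindent{\bf Proof.}
In case (i) the last assertion follows from Lemma \ref{passage}. In case (ii) it follows from the identity $x(z_\star+z)={\sf R}_\alpha{\sf S}x(z_\star-z)$. We may therefore suppose that $T$ is finite on all of ${\mathcal P}$, and look for parameters satisfying (ii).

Write $\hat u=\e^{\i\omega z_\star}u(T)$ and $\hat s=\e^{\i\omega z_\star}s(T)$. The point $x(z_\star)$ is fixed by ${\sf R}_\alpha{\sf S}$ if and only if
\begin{equation}\label{fix}
\hat u_1=\e^{\i\alpha}\overline{\hat s_1},\qquad\hat u_2=\e^{-\i\alpha}\overline{\hat s_2},\qquad\e^{\i\omega_\star z_\star}W(T)\in\R.
\end{equation}
Define the continuous function
\[
G(\beta,\eps)=\e^{-2\i\omega z_\star}\big(\hat u_2\hat s_1-\overline{\hat u_1\hat s_2}\big).
\]
If $G=0$, then $|\hat u_2||\hat s_1|=|\hat u_1||\hat s_2|$. Since $|\hat u|=|\hat s|$ and $\hat s_1\neq0$, this implies $|\hat u_1|=|\hat s_1|$. The first two equations in \eqref{fix} then hold with $\e^{\i\alpha}=\hat u_1/\overline{\hat s_1}$.

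By \eqref{atT},
\begin{equation}\label{G}
G=2{\mathcal L}\beta+o(1)(|\beta|+|\delta|).
\end{equation}
On the circle $|\beta|=\eps_0$ we have $|\delta|\leq C|\beta|$, so that $G(\cdot,\eps)$ does not vanish there and has degree $\pm1$. By the continuation principle of Leray \& Schauder \cite{LS}, for each $\eps_1\in(0,\eps_0)$ there is a connected set ${\mathcal C}$ of zeros of $G$ which meets both $\{\eps=\eps_1\}$ and $\{\eps=\eps_0\}$.

On ${\mathcal C}$ equation \eqref{G} gives $|\beta|\leq o(1)|\delta|$. Since $d>0$, we conclude that $\delta\neq0$ and $W(T)=2\i\delta(1+o(1))$. The function
\[
\Theta=\frac{\omega_\star T}{\eps}+\operatorname{Arg}\frac{W(T)}{2\i\delta}
\]
is thus continuous on ${\mathcal C}$, and the last condition in \eqref{fix} is $\cos\Theta=0$.

At $\eps=\eps_0$ the function $\Theta$ is bounded above independently of $\eps_1$, because $T(\cdot,\eps_0)$ is continuous on a compact disc. At $\eps=\eps_1$ it exceeds $k_\star t_0/(2\eps_1)-1$. For small $\eps_1$ the interval $\Theta({\mathcal C})$ therefore has length greater than $\pi$, and it contains a zero of the cosine.\qed

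\medskip\noindent{\bf Proof of Theorem \ref{main}.}
Apply Theorem \ref{homoclinic} along a sequence $\eps_0\to0$, and pass to a subsequence on which $\eps$ decreases. By Theorem \ref{centre}(i) each homoclinic solution generates a solution $U$ of \eqref{abstract} with $\|U_{[z]}\|\leq C|x(z)|$. It is a classical solution, and it decays exponentially. Its surface is
\[
\eta=2\re(a_1\e^{\i m\theta}+a_2\e^{-\i m\theta}+w)+O(\eps^2).
\]
Formula \eqref{profile} follows from Lemmas \ref{unstable} and \ref{passage} and the estimate $\omega-k_0=O(\eps^2)$. The symmetry about $z_\star$ is that in Theorem \ref{homoclinic}(ii).\qed

\section*{Appendix: Calculation of the normal-form coefficients}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We prove Lemma \ref{coefficients} by computing the nonlinear correction to the speed of periodic waves and comparing it with the normal form. Write
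\[
\vartheta_1=k_0z+m\theta,\qquad\vartheta_2=k_0z-m\theta,\qquad K_0=(k_0^2+m^2)^{1/2}.
\]
In the variables $(\tilde z,\tilde\theta)=K_0(z,\theta)$ the wave vectors of $\vartheta_1$, $\vartheta_2$ tend to the unit vectors $(\sqrt{2/3},\pm\sqrt{1/3})$ as $m\to\infty$. The scalar product of these vectors is $\frac13$. Furthermore $c_m^2/K_0\to\frac32$.

\subsubsection*{The planar limit}

(i) The limiting problem is that for capillary waves with elevation $\zeta(\tilde z,\tilde\theta)$ on deep water:
\begin{equation}\label{planar}
\begin{gathered}
\varphi_y-\nabla\zeta\cdot\nabla\varphi=-\zeta_{\tilde z},\\
-\nabla\cdot\frac{\nabla\zeta}{\sqrt{1+|\nabla\zeta|^2}}+\tfrac32(1-e)\big(-\varphi_{\tilde z}+\tfrac12(\varphi_y^2+|\nabla\varphi|^2)\big)=\text{const}
\end{gathered}
\end{equation}
at $y=\zeta$. Here $\nabla$ is horizontal, $\varphi$ is harmonic for $y<\zeta$, and $e$ is a small parameter. With $\varphi|_{y=\zeta}=\sqrt{2/3}\,q$, these are the Euler--Lagrange equations of
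\[
{\mathcal J}=\Big\langle\sqrt{1+|\nabla\zeta|^2}-1+(1-e)\big(\tfrac12q\,{\mathcal G}(\zeta)q+\sqrt{3/2}\,q\zeta_{\tilde z}\big)\Big\rangle,
\]
where $\langle\cdot\rangle$ is the mean value and ${\mathcal G}$ is the Dirichlet--Neumann operator. The constant in \eqref{planar} is zero, because ${\mathcal J}$ is unchanged by adding a constant to $\zeta$. The expansion of Craig \& Sulem \cite{CS} reads
\begin{multline*}
\langle q\,{\mathcal G}(\zeta)q\rangle=\langle q|D|q\rangle+\langle\zeta(|\nabla q|^2-(|D|q)^2)\rangle\\
+\langle(\zeta|D|q)|D|(\zeta|D|q)-\zeta^2(|D|q)(|D|^2q)\rangle+\cdots.
\end{multline*}

Take the leading terms
\[
\zeta_1=\alpha_1\cos\vartheta_1+\alpha_2\cos\vartheta_2,\qquad q_1=\alpha_1\sin\vartheta_1+\alpha_2\sin\vartheta_2,
\]
and let $K_+=\frac23\sqrt6$ be the wavenumber of $\vartheta_1+\vartheta_2$. The quadratic part of ${\mathcal J}(\zeta_1,q_1)$ is $\frac14e(\alpha_1^2+\alpha_2^2)$. Its quartic part at $e=0$ is
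\[
-\tfrac18\langle|\nabla\zeta_1|^4\rangle+\tfrac12\langle\zeta_1q_1(|D|-1)(\zeta_1q_1)\rangle
=\tfrac1{64}(\alpha_1^4+\alpha_2^4)+\big(\tfrac14(K_+-1)-\tfrac{11}{144}\big)\alpha_1^2\alpha_2^2.
\]

Consider a second harmonic $(\zeta,q)=(\xi_1\cos\vartheta,\xi_2\sin\vartheta)$, where $\vartheta=l_1\vartheta_1+l_2\vartheta_2$ has wavenumber $K$, and put $n=l_1+l_2$. It contributes
\[
\tfrac14(K^2\xi_1^2+K\xi_2^2-2n\xi_1\xi_2)+\tfrac12(f_1\xi_1+f_2\xi_2),
\]
where $f_1\cos\vartheta$ and $f_2\sin\vartheta$ are the corresponding components of
\[
\tfrac12(|\nabla q_1|^2-q_1^2)\qquad\text{and}\qquad-\nabla\cdot(\zeta_1\nabla q_1)-|D|(\zeta_1q_1).
\]
The critical value of this expression is $-\frac14(Kf_1^2+2nf_1f_2+K^2f_2^2)/(K^3-n^2)$, and we find the following.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccc|c}
\vartheta&K&n&f_1&f_2&\text{critical value}\\\hline
2\vartheta_j&2&2&\frac12\alpha_j^2&0&-\frac1{32}\alpha_j^4\\
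\vartheta_1-\vartheta_2&2/\sqrt3&0&-\frac13\alpha_1\alpha_2&0&-\frac1{48}\alpha_1^2\alpha_2^2\\
\vartheta_1+\vartheta_2&K_+&2&\frac23\alpha_1\alpha_2&(\frac43-K_+)\alpha_1\alpha_2&-\frac1{60}(19K_+-24)\alpha_1^2\alpha_2^2
\end{array}
\]
To fourth order the reduced functional is therefore
\[
\tfrac14e(\alpha_1^2+\alpha_2^2)-\tfrac1{64}(\alpha_1^4+\alpha_2^4)-\tfrac1{360}(16\sqrt6-19)\alpha_1^2\alpha_2^2.
\]
The third-order solvability condition for the harmonic $\vartheta_1$ is thus
\begin{equation}\label{shift}
e=\tfrac18(\alpha_1^2+\sigma_\infty\alpha_2^2).
\end{equation}
For $\alpha_2=0$ this agrees with the exact solution of Crapper \cite{Cra}.

\subsubsection*{Periodic waves on the jet}

(ii) Let $(\alpha_1,\alpha_2)$ be $(1,0)$ or $(1,1)$. We construct a solution of \eqref{laplace}--\eqref{bernoulli} and $Q_1=Q_2=0$, up to errors $O(\tau^4)$, of the form
\[
\rho=\rho_0+K_0^{-1}\zeta,\qquad\phi=(c-v)z+vK_0^{-1}\varphi,\qquad\psi_j=Vz+K_0^{-1}\tilde\psi_j,
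\]
where
\[
\rho_0=1+\tau^2\hat\rho,\qquad v=c_m(1+\tau^2\hat v),\qquad c=c_m(1+\tau^2\hat c),\qquad V=\tau^2\hat V.
\]
The function $\zeta=\tau\zeta_1+\tau^2\zeta_2+\tau^3\zeta_3$ is a sum of cosines of nonzero harmonics $l_1\vartheta_1+l_2\vartheta_2$, and $\zeta_2$, $\zeta_3$ do not contain $\vartheta_1$ or $\vartheta_2$. The potentials $\varphi$, $\tilde\psi_1$, $\tilde\psi_2$ are sums of the corresponding sines multiplied by the radial functions $p^{\rm i}$ or $p^{\rm e}$, so that \eqref{laplace} holds exactly.

Divide \eqref{bernoulli} by $K_0$ and expand the boundary conditions about $y=K_0(r-\rho_0)=0$. Up to third order only finitely many harmonics occur, and those of order $\tau^j$ have $l_1+l_2\equiv j$ modulo $2$. Equations \eqref{kinematic} and \eqref{magnetic} contain only sines and determine the potentials. Each nonzero harmonic of \eqref{bernoulli} other than $\pm\vartheta_1$, $\pm\vartheta_2$ determines a coefficient of $\zeta$. Indeed, the corresponding value of $K_0^{-2}g$ tends to $K^2-n^2/K$, in the notation of (i), and this limit is nonzero.

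By \eqref{radial}, the coefficients in this finite calculation converge as $m\to\infty$. The potentials $\tilde\psi_j$ remain bounded and enter \eqref{bernoulli} with the factor $K_0^{-1}$. The limits of the coefficients of $\zeta$ and $\varphi$ are therefore those for \eqref{planar}.

It remains to satisfy the mean of \eqref{bernoulli}, the flux conditions and the fundamental harmonic of \eqref{bernoulli}. At order $\tau^2$ the first of these is
\begin{equation}\label{mean}
K_0^{-1}(B-1)\hat\rho+K_0^{-1}c_m^2(\hat v-\hat c)+\Pi_0=0.
\end{equation}
The term $\Pi_0$, which is quadratic in the first-order solution, tends to zero because the constant in \eqref{planar} vanishes. The oscillatory terms contribute to the $z$-averages of $Q_1$ and $Q_2$ only through the layer between $r=\rho_0$ and $r=\rho$, whose thickness is $O(\tau/m)$. These averages thus vanish at order $\tau^2$ when
\begin{equation}\label{flux}
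2\hat\rho+\hat v-\hat c=O(m^{-1}),\qquad\hat V=O(m^{-1}),
\end{equation}
with right-hand sides determined by the first-order solution. For large $m$ equations \eqref{mean} and \eqref{flux} determine $\hat\rho$, $\hat v-\hat c$ and $\hat V$, and all three tend to zero.

The dispersion function for $\vartheta_1$ at the uniform state $(\rho_0,v,V)$ is
\[
g=k_0^2+\frac{m^2-1}{\rho_0^2}+\frac B{\rho_0^3}+\frac{B\chi(m\rho_0^{-2}+\chi Vk_0)^2}{(1+\chi)\lambda+\lambda^{\rm e}}-\frac{v^2k_0^2}\lambda,
\]
where $\lambda=\rho_0^{-1}\lambda_m(k_0\rho_0)$ and $\lambda^{\rm e}=-(p^{\rm e})'(\rho_0)/p^{\rm e}(\rho_0)$. The fundamental harmonic at order $\tau^3$ is
\begin{equation}\label{fundamental}
K_0^{-2}\big(g_{\rho_0}\hat\rho+g_V\hat V+c_mg_v\hat v\big)+\Pi=0,
\end{equation}
where the derivatives are evaluated at $(1,c_m,0)$. By \eqref{shift}, $\Pi\to-\frac18(\alpha_1^2+\sigma_\infty\alpha_2^2)$. For $(\alpha_1,\alpha_2)=(1,1)$, reflection symmetry gives $\hat V=0$ and makes the condition for $\vartheta_2$ identical to \eqref{fundamental}.

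We have $\partial_{\rho_0}\lambda=O(m)$ by \eqref{montel}, and $\partial_{\rho_0}\lambda^{\rm e}=O(m^2)$ by the differential equation for $p^{\rm e}$. Hence $K_0^{-2}g_{\rho_0}$ and $K_0^{-2}g_V$ are bounded, while $K_0^{-2}c_mg_v\to-2$. Equation \eqref{fundamental} therefore determines $\hat v$, and
\begin{equation}\label{speed}
\hat c\to-\tfrac1{16}(\alpha_1^2+\sigma_\infty\alpha_2^2)\qquad(m\to\infty).
\end{equation}

For fixed $m$ all boundary conditions now hold up to $O(\tau^4)$. The $z$-derivatives of $Q_1$ and $Q_2$ are consequently $O(\tau^4)$. So are their averages, which contain no odd powers of $\tau$. Thus $Q_1,Q_2=O(\tau^4)$.

\subsubsection*{Comparison with the normal form}

(iii) Fix $m$. Flatten the approximate solution, and correct it by $O(\tau^4)$ so that $\psi_1=\psi_2$ on $\Gamma$. By Theorem \ref{centre}(ii) it yields a $2\pi/k_0$-periodic function which solves \eqref{reduced} up to $O(\tau^4)$ and lies within $O(\tau^4)$ of $\{Q_1=Q_2=0\}$. Its coordinates solve \eqref{nf1}--\eqref{nf3} with an additional error $O(\tau^4)$, and
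\[
a_j=\frac{\tau\alpha_j}{2K_0}\e^{\i k_0z}+O(\tau^2),\qquad b,\ w,\ \gamma,\ \omega-k_0=O(\tau^2).
\]

Take the Fourier coefficient of $\e^{\i k_0z}$. Equation \eqref{nf1} shows that this coefficient of $b_1$ is $O(\tau^3)$, and \eqref{nf2} then gives
\[
\gamma=\frac{\tau^2}{4K_0^2}(d_1\alpha_1^2+d_2\alpha_2^2)+O(\tau^3).
\]
On the other hand $\gamma=\gamma'(c_m)c_m\hat c\,\tau^2+O(\tau^4)$, so that
\[
d_1\alpha_1^2+d_2\alpha_2^2=4K_0^2c_m\gamma'(c_m)\,\hat c.
\]
Recall that $\gamma'(c_m)<0$. Using \eqref{speed} for the two choices of $(\alpha_1,\alpha_2)$, we find that $d_1>0$ for large $m$ and that $(d_1+d_2)/d_1\to1+\sigma_\infty$. This proves Lemma \ref{coefficients}.\qed

\end{document}
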